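\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{nota}{Notation}
\newtheorem{exe}{Example}

\newcommand{\GA}{{\rm GA}}
\newcommand{\VA}{{\rm VA}}

\begin{document}
\parindent=0cm

\begin{center}
{\LARGE\bf Coordinates of $R[x,y]$ of length 2:\\[.1cm] a proof by rescaling.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\ \\
{\bf Abstract.} {\small Let $R$ be a commutative ring. Edo determined when a polynomial
$d^{-1}\{q_2y+Q_2(q_1dx+Q_1(y))\}$ is a coordinate of $R[x,y]$, and deduced a classification of the coordinates of
rational length~2 over a PID. We give a short, self-contained proof of his theorem: the polynomial is obtained from
$x+Q_2(y)$ by one tame substitution and three rescalings of $x$, and one elementary lemma shows that each rescaling
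gives a coordinate. The same argument applies to Berson polynomials of any length.}

\section{Introduction}

1) Over a field $K$, affine and triangular automorphisms generate all automorphisms of $K[x,y]$ (cf. [7] and [10]).
This fails over the ring $K[z]$, as Nagata's example shows (cf. [12]). In characteristic~$0$, that example is not tame as an
automorphism of $K[x,y,z]$ either (cf. [14]). One therefore wants ways to produce and recognize coordinates of $R[x,y]$
over a general ring $R$.\\
2) The Russell--Sathaye theorem does this for polynomials $p_1x+Q_1(y)$. The main theorem of Edo's paper [5] (Theorem~6 there,
Theorem~\ref{main} below) treats the next case, where a denominator may occur. His proof builds a second component in one step,
using six auxiliary polynomials and congruences modulo $q_1q_2$. It then obtains invertibility from a Jacobian computation and
a criterion based on the formal inverse function theorem. The converse uses a lemma of Berson.\\
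3) We introduce the constants $q_2$, $d$, $q_1$ one at a time, each by conjugating an automorphism by a map $(qx,y)$. The inverse
is conjugated along with it. No auxiliary system of congruences, Jacobian criterion or quoted result is needed.\\
4) Conjugation by diagonal maps is a known device. It is an instance of lifting automorphisms to an affine modification
(see [9], Corollary~2.2), and Lewis uses it systematically in [11]. The closest earlier work is that of Edo and V\'en\'ereau [6].
As I recall it, a conjugation principle and, in substance, part~b) of Lemma~\ref{scale} appear there (see also [8], 1.29);
I have not been able to compare the exact statements. No novelty is claimed for the two lemmas. The contribution of this note is the
observation that the whole theorem, denominator included, reduces to them in a few lines.\\
5) Section~2 fixes notation. Section~3 proves the theorem and extends the case $d=1$ to every length (cf. Corollary~\ref{long}).
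Section~4 deduces the classification over a PID (cf. Theorem~\ref{class}). The other topics of [5], such as co-tame automorphisms,
are not treated here.

\section{Preliminaries}

\begin{nota}\rm
Let $R$ be a commutative ring with unit.\\
a) $R^{\times}$ is the set of non zero-divisors of $R$.\\
b) $(f,g)$ is the $R$-endomorphism of $R[x,y]$ given by $x\mapsto f$, $y\mapsto g$, and $\GA_2(R)$ is the group of
$R$-automorphisms of $R[x,y]$.\\
c) $\VA_2(R)$ is the set of \emph{coordinates} of $R[x,y]$, that is, of components of elements of $\GA_2(R)$. It is stable under
automorphisms and under multiplication by units of $R$.\\
d) $\VA_1(R)$ is the set of $Q\in R[y]$ for which some $S\in R[y]$ satisfies $S(Q(y))=Q(S(y))=y$.\\
e) For $q\in R$, reduction of coefficients modulo $q$ is written $\phi_q$.
\end{nota}

{\bf Remark\ } Let $q\in R^{\times}$ and $f\in R[x,y]$. Since $\phi_q(f(qx,y))=\phi_q(f(0,y))$, the condition $\phi_q(f(0,y))=0$
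says exactly that $q^{-1}f(qx,y)$ is a (uniquely determined) element of $R[x,y]$.

\begin{defi}[Berson, {[1]}]\label{berson}\rm
Given $p_1,\ldots,p_l\in R^{\times}$ and $Q_1,\ldots,Q_l\in R[y]$, put $F_{-1}=x$, $F_0=y$ and $F_i=p_iF_{i-2}+Q_i(F_{i-1})$
for $1\le i\le l$. We call $F_l$ a \emph{Berson polynomial of length $l$}.
\end{defi}

\section{Constructions in length 2}

For $l=1$, the Russell--Sathaye theorem (cf. [13]) says that $F_1$ is a coordinate exactly when $\phi_{p_1}(Q_1)\in\VA_1(R/p_1R)$.
For $l=2$, the case $p_2=1$ was studied in [6] and [3], and the case $p_1R+p_2R=R$ in [4]. The following theorem covers all of these.

\begin{theo}[Edo, {[5]}]\label{main}
Let $R$ be any commutative ring. Suppose that $d,q_1,q_2\in R^{\times}$ and $Q_1,Q_2\in R[y]$ satisfy
$dR+q_2R=R$ and $\phi_d(q_2y+Q_2(Q_1(y)))=0$, and let
$$F=d^{-1}\{q_2y+Q_2(q_1dx+Q_1(y))\}\in R[x,y].$$
Then these three conditions are equivalent:\\
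i) $F\in\VA_2(R)$;\\
ii) $\phi_{q_1}(F)\in\VA_2(R/q_1R)$ and $\phi_{q_2}(F)\in\VA_2(R/q_2R)$;\\
iii) $\phi_{q_1}(F(0,y))\in\VA_1(R/q_1R)$ and $\phi_{q_2}(Q_2)\in\VA_1(R/q_2R)$.
\end{theo}

The proof uses two lemmas. The first is classical (for part b), compare [1], Lemma~1.11).

\begin{lem}\label{one}
Let $A$ be a commutative ring and $Q,S\in A[y]$.\\
a) If $S(Q(y))=y$, then $Q(S(y))=y$.\\
b) If $Q(H)\in\VA_2(A)$ for some $H\in A[x,y]$, then $Q\in\VA_1(A)$.
\end{lem}

{\bf Proof.} a) The linear coefficient $Q'(0)$ is a unit, because $S'(Q(0))Q'(0)=1$. The polynomial $P=Q(S(y))-y$ satisfies
$P(Q(y))=0$. If $P\ne0$, let $c(y-Q(0))^m$ be its lowest nonzero term in powers of $y-Q(0)$. Then $y^m$ has coefficient
$cQ'(0)^m\ne0$ in $P(Q(y))$, a contradiction.\\
b) Some automorphism $\tau$ sends $Q(H)$ to $y$, so $Q(\tau(H))=y$. Put $x=0$ and apply a).

\begin{lem}[Rescaling]\label{scale}
Let $f\in\VA_2(R)$ and $q\in R^{\times}$.\\
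a) If $\phi_q(f(0,y))=0$, then $q^{-1}f(qx,y)\in\VA_2(R)$. More precisely, if $(f,g)\in\GA_2(R)$, then
$(q^{-1}f(qx,y),\,g(qx,y))\in\GA_2(R)$.\\
b) If $\phi_q(f(0,y))\in\VA_1(R/qR)$, then $f(qx,y)\in\VA_2(R)$.
\end{lem}

{\bf Proof.} a) Let $(h,k)$ be the inverse of $(f,g)$. Putting $x=0$ in $h(f,g)=x$ and $k(f,g)=y$ gives
$$h(0,g(0,y))\equiv0,\qquad k(0,g(0,y))\equiv y\pmod q.$$
By Lemma~\ref{one}~a), the second congruence yields $g(0,k(0,y))\equiv y$. Substituting $k(0,y)$ for $y$ in the first, we get
$h(0,y)\equiv0$. Hence both
$$(q^{-1}f(qx,y),\,g(qx,y))\quad\hbox{and}\quad(q^{-1}h(qx,y),\,k(qx,y))$$
have coefficients in $R$. They are inverse to each other, because over $R[q^{-1}]\supset R$ they are the conjugates of $(f,g)$ and
$(h,k)$ by $(qx,y)$.\\
b) Choose $g$ with $(g,f)\in\GA_2(R)$. By hypothesis there is $P\in R[y]$ with $P(f(0,y))\equiv g(0,y)\pmod q$.
Apply a) to the automorphism $(g-P(f),f)$. The second component of the result is $f(qx,y)$.\\

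{\bf Proof (of Theorem~\ref{main}).}\\
{\it i)} $\Rightarrow$ {\it ii)}. An automorphism remains one after reduction.\\
{\it ii)} $\Rightarrow$ {\it iii)}. Modulo $q_1$, we have $F\equiv F(0,y)$. Modulo $q_2$, the element $d$ is a unit, so
$dF\equiv Q_2(q_1dx+Q_1(y))$ is a coordinate. Apply Lemma~\ref{one}~b) in both cases.\\
{\it iii)} $\Rightarrow$ {\it i)}. Start from the coordinate $f_0=x+Q_2(y)$ and form in turn
$$\begin{array}{lll}
f_1=f_0(q_2x,y)&=\ q_2x+Q_2(y),\\[.1cm]
f_2=f_1(y,x+Q_1(y))&=\ q_2y+Q_2(x+Q_1(y)),\\[.1cm]
f_3=d^{-1}f_2(dx,y)&=\ d^{-1}\{q_2y+Q_2(dx+Q_1(y))\},\\[.1cm]
f_4=f_3(q_1x,y)&=\ F.
\end{array}$$
Each of these is a coordinate:\\
- $f_1$ by Lemma~\ref{scale}~b), since $f_0(0,y)=Q_2(y)$ is a coordinate modulo $q_2$;\\
- $f_2$ because $(y,x+Q_1(y))\in\GA_2(R)$;\\
- $f_3$ by Lemma~\ref{scale}~a), since $f_2(0,y)=q_2y+Q_2(Q_1(y))$ is zero modulo $d$;\\
- $f_4$ by Lemma~\ref{scale}~b), since $f_3(0,y)=F(0,y)$ is a coordinate modulo $q_1$.\\
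This proves the theorem.\\

{\bf Remark\ }\\
{\bf 1)} As in [5], the hypothesis $dR+q_2R=R$ is needed only for ii) $\Rightarrow$ iii).\\
{\bf 2)} Edo points out (Remark~1 after Theorem~6 of [5]) that it is hard to see directly why the inverse of his automorphism has
coefficients in $R$. Here every step comes with an explicit inverse over $R$.

\begin{exe}\rm
Take the data of [5], Example~2: $R=\mathbb Z$, $d=3$, $q_1=5$, $q_2=2$, $Q_1=y+6y^2$ and $Q_2=25y+30y^2$.
A second component for $f_1$ is $x+12y+15y^2$. Carrying it through the remaining steps gives a second component $g_3$ for $f_3$, with
$g_3(0,y)\equiv3y+2y^2$ and $f_3(0,y)\equiv-y$ modulo~$5$. So the last step may use $P=-3y+2y^2$. With $u=15x+y+6y^2$, we obtain
$(G,F)\in\GA_2(\mathbb Z)$, where
$$F=\tfrac13(2y+25u+30u^2),\qquad G=\tfrac15(y+12u+15u^2+3F-2F^2).$$
\end{exe}

When there is no denominator, the argument works in any length. For $\mathbb Q$-algebras, the next statement also follows from [2].

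\begin{coro}\label{long}
A Berson polynomial $F_l$ is a coordinate if and only if $\phi_{p_i}(F_l)\in\VA_2(R/p_iR)$ for $i=1,\ldots,l$.
\end{coro}

{\bf Proof.} The condition is clearly necessary. Assume that it holds. Put $H_{l+1}=y$ and $H_i=H_{i+1}(y,p_ix+Q_i(y))$ for $i=l,\ldots,1$.
Then $F_l=H_i(F_{i-2},F_{i-1})$ for each $i$, and in particular $F_l=H_1$. Modulo $p_i$ we have $F_l\equiv H_i(0,F_{i-1})$, so
$H_i(0,y)$ is a coordinate modulo $p_i$ by Lemma~\ref{one}~b). If $H_{i+1}$ is a coordinate, then so is $H_{i+1}(y,x+Q_i(y))$, and then so is
$H_i$ by Lemma~\ref{scale}~b). Descending induction gives $H_1\in\VA_2(R)$.

\section{Classification in length 2}

In this section $R$ is a PID with field of fractions $L$. For completeness we show that Theorem~\ref{main} accounts for every coordinate of
rational length~2. The normalization is Edo's ([5], Propositions~2 and~3), without the uniqueness statements, which are not needed.

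\begin{theo}[Edo, {[5]}, Theorem 7]\label{class}
Let $F=p_2y+Q_2(p_1x+Q_1(y))$, where $p_1,p_2\in L\smallsetminus\{0\}$ and $Q_1,Q_2\in L[y]$. If $F\in R[x,y]$, then $F$ can be rewritten
in the form of Theorem~\ref{main}, with data satisfying the hypotheses of that theorem. Thus $F$ is a coordinate exactly when these data
satisfy iii).
\end{theo}

{\bf Proof.} Put $u=p_1x+Q_1(y)$. Replacing $u$ by $\lambda(u-u(0,0))$ for a suitable $\lambda\in L\smallsetminus\{0\}$, and changing $Q_2$
accordingly, we may assume that $u\in R[x,y]$ has no constant term and that its coefficients have gcd~$1$.
Write $p_2=q_2/d$ with $dR+q_2R=R$. The constant $p_1p_2=p_1\partial_yF-Q_1'(y)\partial_xF$ lies in $R$, so $p_1=q_1d$ with $q_1\in R$.\\
Let $Q=dQ_2$, so that $Q(u)=dF-q_2y\in R[x,y]$, and let $m$ be the least common denominator of the coefficients of $Q$.
If a prime $p$ divided $m$, the nonzero polynomial $\phi_p(mQ)$ would vanish at the nonconstant polynomial $\phi_p(u)$. This is
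impossible over the field $R/pR$, so $Q\in R[y]$.\\
Now $F=d^{-1}\{q_2y+Q(q_1dx+Q_1(y))\}$, and putting $x=0$ shows that $\phi_d(q_2y+Q(Q_1(y)))=0$.

\section*{References}

[1] J. Berson, Stably tame coordinates, \textit{J. Pure Appl. Algebra} 170 (2002), 131--143.

\medskip
[2] J. Berson, J. W. Bikker, A. van den Essen, Adapting coordinates, \textit{J. Pure Appl. Algebra} 184 (2003), 165--174.

\medskip
[3] V. Drensky, J.-T. Yu, Tame and wild coordinates of $K[z][x,y]$, \textit{Trans. Amer. Math. Soc.} 353 (2001), 519--537.

\medskip
[4] E. Edo, Totally stably tame variables, \textit{J. Algebra} 287 (2005), 15--31.

\medskip
[5] E. Edo, Coordinates of $R[x,y]$: constructions and classifications, \textit{Comm. Algebra} 41 (2013). Numbering as in arXiv:1206.5876.

\medskip
[6] E. Edo, S. V\'en\'ereau, Length 2 variables of $A[x,y]$ and transfer, \textit{Ann. Polon. Math.} 76 (2001), 67--76.

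\medskip
[7] H. Jung, \"Uber ganze birationale Transformationen der Ebene, \textit{J. Reine Angew. Math.} 184 (1942), 161--174.

\medskip
[8] S. Kaliman, S. V\'en\'ereau, M. Zaidenberg, Simple birational extensions of the polynomial ring $\mathbb C^{[3]}$, arXiv:math/0104204.

\medskip
[9] S. Kaliman, M. Zaidenberg, Affine modifications and affine hypersurfaces with a very transitive automorphism group,
\textit{Transform. Groups} 4 (1999), 53--95. Numbering as in arXiv:math/9801076.

\medskip
[10] W. van der Kulk, On polynomial rings in two variables, \textit{Nieuw Arch. Wiskunde} (3) 1 (1953), 33--41.

\medskip
[11] D. Lewis, Strongly residual coordinates over $A[x]$, arXiv:1304.1765.

\medskip
[12] M. Nagata, On the automorphism group of $k[X,Y]$, \textit{Kyoto Univ. Lectures in Math.} 5 (1972).

\medskip
[13] P. Russell, Simple birational extensions of two dimensional affine rational domains, \textit{Compositio Math.} 33 (1976), 197--208.

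\medskip
[14] I. Shestakov, U. Umirbaev, The tame and the wild automorphisms of polynomial rings in three variables,
\textit{J. Amer. Math. Soc.} 17 (2004), 197--227.

\end{document}
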